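\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bz}{\bm{z}}
\newcommand{\swap}{\mathrm{SwapReg}}
\newcommand{\alg}{\textup{\texttt{Inertial-MWU}}}

\title{Polylogarithmic Swap Regret from Realized Play\\ in Multiplayer Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

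\begin{document}
\maketitle

\begin{abstract}
The known learning dynamics that beat $O(\sqrt T)$ regret in general multiplayer games assume that each player is told its exact \emph{expected} utilities against the mixed strategies of the others. We remove this assumption. In our dynamics, players take pure actions and observe only their own utility vector against the \emph{realized} actions of the others. In every game with $n$ players and at most $m$ actions each, the swap regret of realized play is $O(n^2m^2\log^2T)$ with high probability. The players share a random timetable, independent of the game, that says who may change action when. In generic games, or when actions are observed, private randomness suffices.

As a consequence, even if players see nothing but the utility they receive, a weighted average of their play converges to the set of correlated equilibria at rate $O(n^3m^3\log T/T)$. We prove that this dependence on $T$ is optimal up to logarithmic factors, and that under such bandit feedback the regret itself must be $\widetilde\Omega(T^{1/3})$. The dynamics use no optimism and compute no fixed points. Our analysis exhibits a product measure on the players' internal states that is almost invariant in every game and is exponentially small where the regret is large.
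\end{abstract}

\section{Introduction}

The theory of learning correlated equilibria began with a simple model of repeated play \cite{FV97,HMC00}. In each round every player takes an action, and then sees what each of its actions would have earned against what the others actually did. If all players keep their \emph{swap regret} small, the empirical distribution of play approaches the set of correlated equilibria. The dynamics are \emph{uncoupled}, as nobody needs to know the utilities of anybody else. Standard algorithms have swap regret $O(\sqrt T)$ after $T$ rounds, which is the best possible against an adversary \cite{CL06,BM07}.

Daskalakis, Deckelbaum, and Kim \cite{DDK11} asked whether learners can do better against each other. A long line of work, built mostly on optimistic algorithms, has shown that they can \cite{RS13,SALS15,CP20,DFG21,ADF22}. Anagnostides, Farina, Kroer, Lee, Luo, and Sandholm \cite{AFK22} obtained $O(\log T)$ swap regret in all finite games. Recent work has removed the dependence on the horizon altogether, both for external regret \cite{LFO26,ALM26,SP26,HL26} and, following \cite{Tsu26}, for swap regret \cite{Mai26}.

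All of these results use a stronger form of feedback than the original model. Each player is told its exact expected utilities against the current mixed strategies of the others. Such an expectation is an average over exponentially many action profiles, and playing the game once does not reveal it. The analyses depend on this feedback, because optimism needs utility vectors that vary slowly, and sampled vectors do not. Indeed, Abbadi et al.\ \cite{ALM26} adopt it on the grounds that standard lower bounds would otherwise exclude constant regret. Even two players who know the equilibrium of matching pennies, and sample from it independently in each round, have realized regret of order $\sqrt T$. This leaves a basic question: \emph{Is fast learning possible when players see only the outcome of actual play?} Since $m^n$ rounds suffice to tabulate a game with $n$ players and $m$ actions, we ask, as the work above does, for bounds that are polynomial in $n$ and $m$. We show that the answer is yes.

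\subsection{Overview of Our Contributions}

Under \emph{realized feedback}, player $i$ takes a pure action $a_i^{(t)}$ in round $t$ and observes only the vector $u_i(\cdot,\ba_{-i}^{(t)})$. Regret is measured on the actions actually taken. A \emph{timetable} specifies after which rounds each player may change its action.

\begin{theorem}[Precise Statement in Theorem~\ref{thm:main}]\label{thm:intro}
There are uncoupled dynamics with realized feedback, using a random timetable that is independent of the game, such that in every game, with high probability,
\[
\max_{t\le T}\ \sum_{i=1}^n\swap_i^t=O(n^2m^2\log^2T).
\]
In particular, the empirical distribution of play is an $O(n^2m^2\log^2T/T)$-approximate correlated equilibrium.
\end{theorem}

To our knowledge, no bound of the form $\mathrm{poly}(n,m)\cdot o(\sqrt T)$ was known under realized feedback in general games, even for external regret and even with common randomness. Table~\ref{tab:prior} gives a comparison.

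The learning rule is simple. A player runs one copy of multiplicative weights (MWU) for each of its actions. When its turn comes, it draws a proposal from the copy attached to its current action, and it accepts with probability proportional to the proposal's current utility. This takes $O(m)$ operations per round. The horizon need not be known, and the rule can be made to guarantee $O(\sqrt T)$ swap regret against an adversary (Corollary~\ref{cor:robust}).

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Reference & Feedback & Swap regret in games & Equilibrium rate in $T$\\
\midrule
\cite{AFK22} & expected & $O(nm^{5/2}\log T)$ & $\log T/T$\\
\cite{Tsu26} & expected & $O(nm^2\sqrt{\log m\log T})$ & $\sqrt{\log T}/T$\\
\cite{Mai26} & expected & $\mathrm{poly}(n,m)$ & $1/T$\\
\midrule
\cite{BM07} & realized & $O(\sqrt{mT\log m})$ & $1/\sqrt T$\\
\textbf{This paper} & realized & $O(n^2m^2\log^2T)$ & $\log^2T/T$\\
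\midrule
\cite{BM07} & bandit & $\mathrm{poly}(m)\sqrt T$ & $1/\sqrt T$\\
\textbf{This paper} & bandit & lower bound $\widetilde\Omega(T^{1/3})$ & $\log T/T$ (weighted average)\\
\bottomrule
\end{tabular}
\caption{Swap regret and convergence to correlated equilibria under the feedback models of Section~\ref{sec:prel}. The last column omits factors polynomial in $n$ and $m$. Our upper bounds use a common random timetable.}
\label{tab:prior}
\end{table}

The timetable recommends no actions and carries no information about the game, but it is common randomness. We give two ways to do without it.

\begin{theorem}[Precise Statement in Corollary~\ref{cor:private} and Proposition~\ref{prop:det}]
If the game is generic, or if the actions of one player are observed, then the bound of Theorem~\ref{thm:intro} can be attained with private randomness alone. In every game, a deterministic timetable gives swap regret $\mathrm{poly}(n,m)\cdot T^{1/3}\log T$.
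\end{theorem}

We then turn to partial information, a direction raised in \cite{AFK22}. Under \emph{bandit feedback} a player sees only the number $u_i(\ba^{(t)})$. Here fast convergence to equilibrium remains possible, while polylogarithmic regret does not.

\begin{theorem}[Precise Statement in Corollary~\ref{cor:bandit} and Theorem~\ref{thm:lower}]
There are uncoupled dynamics with bandit feedback and a random timetable for which a weighted average of play is an $O(n^3m^3\log T/T)$-approximate correlated equilibrium. Conversely, in games with $O(\log T)$ players and two actions each, no procedure that plays pure profiles achieves a rate better than $\widetilde\Omega(1/T)$, and no procedure with bandit feedback achieves swap regret below $\widetilde\Omega(T^{1/3})$.
\end{theorem}

The proof of Theorem~\ref{thm:intro} has three steps. First, we define a measure $\pi$ on the players' actions and regret tables, using the Markov chain tree theorem. It is a product over the players, it does not depend on the game, and it decays exponentially in the total swap regret. If the times between revisions were exponentially distributed, $\pi$ would be exactly invariant in every game. Second, we construct a distribution on the positive integers whose first $O(\log T)$ moments agree with those of an exponential distribution. With these waiting times, $\pi$ grows by a factor of at most $1+1/T$ per revision. Third, the regret tables stay in a box of volume at most $T^{nm^2}$, so the decay of $\pi$ makes a large total regret unlikely. A bound on the total controls every player because swap regret is nonnegative, an observation we take from \cite{AFK22}.

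\subsection{Further Related Work}

Foster et al.\ \cite{FLL16} obtained fast rates under realized feedback for a multiplicative approximation of regret. This suffices for welfare guarantees in smooth games, but it does not give faster convergence to equilibrium. The accelerated bandit dynamics of \cite{WL18,BLL19} are for two-player zero-sum games and observe utilities averaged over the opponent's mixed strategy. Ito et al.\ \cite{ILT25} prove instance-dependent bounds for zero-sum games with noisy bandit feedback. Players who know their entire utility functions can compute a correlated equilibrium with polynomial communication \cite{HM10}; our players do not have this knowledge.

Hart and Nisan \cite{HN18} study queries to pure profiles. They record the upper bound $\mathrm{poly}(n,m)/\epsilon^2$ for $\epsilon$-approximate correlated equilibria, and they show that deterministic algorithms, and exact algorithms, have cost $2^{\Omega(n)}$. Our results show that the right dependence on $\epsilon$ is $\widetilde\Theta(1/\epsilon)$ when polynomial factors in $n$ and $m$ are allowed. Our lower bound uses their encoding of games as flows on the cube and a variant of their closure argument, with a different hard distribution.

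Several ingredients of the upper bound have precedents. One copy of MWU per action is the construction of Blum and Mansour \cite{BM07}. Taking a single lazy step of the resulting Markov chain follows regret matching \cite{HMC00}. Random revision times are standard in evolutionary game theory \cite{Blu93}, and random initial scores come from follow-the-perturbed-leader \cite{KV05}. The tree theorem was used in \cite{CP20,ADF22,AFK22} to control the movement of stationary distributions. Volume arguments have been used to prove recurrence and chaos of learning dynamics \cite{MPP18,ChP20}. Balancing a deterministic drift by local jumps is the mechanism of piecewise-deterministic samplers \cite{MKK14,BFR19}, and it resembles product-form queueing networks \cite{Kel79}. Keeping a sum of vectors small by comparison with a fixed distribution appears in online discrepancy \cite{ALS21}. Replacing a driving process by one with the same low moments is the idea of cubature methods \cite{LV04}.

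\section{Preliminaries}\label{sec:prel}

\paragraph{Conventions} We write $[n]=\{1,\dots,n\}$, and $\log$ is the natural logarithm. Entries of vectors and matrices are written in square brackets. The notations $O(\cdot)$ and $\Omega(\cdot)$ hide only universal constants, and a tilde also hides logarithmic factors.

\subsection{Games, Feedback, and Swap Regret}

There are $n\ge2$ players. Player $i$ has an action set $\cA_i=[m_i]$, where $2\le m_i\le m$, and a utility function $u_i:\cA\to[0,1]$, where $\cA=\prod_i\cA_i$. The game is fixed before any randomness is drawn. A player knows $n$, $m$, its own index, and its own action set. It does not know any utility function and, unless stated otherwise, does not observe the actions of others.

In round $t$ the players simultaneously choose a pure profile $\ba^{(t)}\in\cA$. Under \emph{realized feedback}, player $i$ then observes $\bu_i^{(t)}=u_i(\cdot,\ba_{-i}^{(t)})\in[0,1]^{m_i}$. Under \emph{bandit feedback} it observes only $u_i(\ba^{(t)})$. The \emph{expected feedback} of earlier work is the expectation of $\bu_i^{(t)}$ under the others' mixed strategies. Define
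\[
R_i^t[c,b]=\sum_{\tau\le t:\ a_i^{(\tau)}=c}\bigl(\bu_i^{(\tau)}[b]-\bu_i^{(\tau)}[c]\bigr),
\qquad
\swap_i^t=\sum_{c\in\cA_i}\max_{b\in\cA_i}R_i^t[c,b].
\]

\begin{definition}[Correlated Equilibrium \cite{Aum74}]
A distribution $\mu$ on $\cA$ is an \emph{$\epsilon$-approximate correlated equilibrium} if $\E_{\ba\sim\mu}[u_i(\phi(a_i),\ba_{-i})-u_i(\ba)]\le\epsilon$ for all $i$ and all $\phi:\cA_i\to\cA_i$.
\end{definition}

The following facts are immediate from the definitions.

\begin{observation}\label{obs:swap}
Swap regret is nonnegative, grows by at most $1$ per round, and is subadditive over consecutive intervals of rounds. The empirical distribution of $\ba^{(1)},\dots,\ba^{(t)}$ is a $(\max_i\swap_i^t/t)$-approximate correlated equilibrium.
\end{observation}

\subsection{The Markov Chain Tree Theorem}

Let $Q$ be a row-stochastic matrix with positive entries. A \emph{tree rooted at $c$} gives one outgoing edge to every state other than $c$, without creating a cycle. Let $\Sigma_c(Q)$ be the sum, over all such trees, of the product of $Q[x,y]$ over the edges $(x,y)$ of the tree.

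\begin{theorem}[Markov Chain Tree Theorem; see \cite{AT89}]\label{thm:tree}
For every state $c$, we have $\sum_b\Sigma_b(Q)\,Q[b,c]=\Sigma_c(Q)$.
\end{theorem}

Since the root has no outgoing edge, \emph{$\Sigma_c(Q)$ does not depend on row $c$ of $Q$}. Moreover,
\begin{equation}\label{eq:tree}
\prod_{b\ne c}Q[b,c]\ \le\ \Sigma_c(Q)\ \le\ \prod_{x\ne c}\sum_yQ[x,y]=1.
\end{equation}

\section{Random Timetables with Exponential Moments}\label{sec:time}

If $X$ is exponential with mean $1$, then integration by parts gives the well-known identity
\begin{equation}\label{eq:stein}
\E[\varphi(X)-\varphi'(X)]=\varphi(0)
\end{equation}
for smooth $\varphi$ of moderate growth. Our analysis needs this identity for the rescaled time between two revisions. That time must be a whole number of rounds. It must also be positive, so that a player who revises has seen the effect of the previous revision. The next lemma, proved in Appendix~\ref{app:time}, meets both requirements.

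\begin{lemma}\label{lem:time}
Let $k\ge1$ be an integer and let $N=4k$. There is an explicit probability distribution $\nu_k$ on $\{1,2,\dots\}$ such that, for $K\sim\nu_k$ and $X=K/N$,
\[
\E X^\ell=\ell!\quad(0\le\ell<k),
\qquad\qquad
\E e^{\lambda X}\le\frac2{1-\lambda}\quad(0\le\lambda<1).
\]
In particular, \eqref{eq:stein} holds for every polynomial $\varphi$ of degree less than $k$.
\end{lemma}

\begin{definition}[Random Timetable]
Let $K_0=1$. Draw $K_1,K_2,\dots$ from $\nu_k$ and $I_0,I_1,\dots$ uniformly from $[n]$, all independently. The \emph{timetable of order $k$} divides the rounds into consecutive \emph{blocks} of lengths $K_0,K_1,\dots$, and calls on player $I_s$ after the last round of block $s$.
\end{definition}

\section{Main Result}\label{sec:main}

\paragraph{The Dynamics} Given a horizon $T\ge2$, set
\begin{equation}\label{eq:param}
k=\lceil\log_2(16T)\rceil,\qquad N=4k,\qquad\theta=\frac1{32},\qquad\eta=\frac{\theta}{nkN}=\frac1{128nk^2},
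\end{equation}
and draw a timetable of order $k$. Player $i$ stores an $m_i\times m_i$ table $z_i$ with zero diagonal. The table defines
\[
W_i[c]=\sum_be^{z_i[c,b]},\qquad Q_i[c,b]=\frac{e^{z_i[c,b]}}{W_i[c]}.
\]
The player follows this rule, which we call \alg.
\begin{enumerate}
\item Draw the off-diagonal entries of $z_i$ independently and uniformly from $[0,1]$. Start with the action $a_i=1$.
\item In each round, play $a_i$ and observe the utility vector $\bu$. For every $b$, add $\eta(\bu[b]-\bu[a_i])$ to $z_i[a_i,b]$.
\item When called on by the timetable, \emph{revise}: draw $b\sim Q_i[a_i,\cdot]$, and set $a_i\gets b$ with probability $\theta\,\bu[b]$, where $\bu$ is the last utility vector observed.
\end{enumerate}

After round $t$ we have $z_i\ge\eta R_i^t$ entrywise. Writing $\bz=(z_1,\dots,z_n)$, it follows that
\begin{equation}\label{eq:psi}
\Psi(\bz):=\sum_{i=1}^n\sum_{c\in\cA_i}\log W_i[c]\ \ge\ \eta\sum_{i=1}^n\swap_i^t.
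\end{equation}

\paragraph{The Evolution of Densities} We regard $\bz$ as a point of $\R^d$, where $d=\sum_im_i(m_i-1)$. The state of the system is $(\bz,\ba)\in\R^d\times\cA$. Densities are taken with respect to the product of Lebesgue measure and counting measure.

Let $\bv_i(\ba)\in\R^d$ have the entry $u_i(b,\ba_{-i})-u_i(\ba)$ in the position of $z_i[a_i,b]$, for each $b\ne a_i$, and zeros elsewhere. Let $\bv(\ba)=\sum_i\bv_i(\ba)$. One round moves $\bz$ to $\bz+\eta\bv(\ba)$. A block of length $K\sim\nu_k$ therefore turns a density $f$ into
\[
(\cF f)(\bz,\ba)=\E\,f(\bz-\eta K\bv(\ba),\ba).
\]
With $\bu=u_i(\cdot,\ba_{-i})$, a revision by player $i$ turns $f$ into
\begin{equation}\label{eq:R}
(\cR_if)(\bz,\ba)=f(\bz,\ba)\Bigl(1-\theta\sum_bQ_i[a_i,b]\,\bu[b]\Bigr)+\theta\,\bu[a_i]\sum_cf(\bz,(c,\ba_{-i}))\,Q_i[c,a_i].
\end{equation}
Let $\cR=\frac1n\sum_i\cR_i$, and let $p_s$ be the density of the state at the end of block $s$, before the revision. Since $I_s$ and $K_{s+1}$ are independent of that state, $p_{s+1}=\cF\cR p_s$. Both operators are linear and preserve pointwise inequalities.

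We compare $p_s$ with the function
\begin{equation}\label{eq:pi}
\pi(\bz,\ba)=e^{-k\Psi(\bz)}\prod_{i=1}^n\Sigma_{a_i}(Q_i).
\end{equation}
We do not normalize $\pi$, and we will integrate it only over bounded sets. The key lemma says that, in any game, a revision changes $\pi$ by a multiple of its derivative along the motion of the tables.

\begin{lemma}[Revision Identity]\label{lem:rev}
For every game, every $k\ge1$ and $\theta\in(0,1]$, and every player $i$,
\[
(\cR_i\pi)(\bz,\ba)=\pi(\bz,\ba)+\frac\theta k\,\bigl\langle\nabla_{\bz}\pi(\bz,\ba),\bv_i(\ba)\bigr\rangle.
\]
\end{lemma}

\begin{proof}
As a function of $c$, the value $\pi(\bz,(c,\ba_{-i}))$ is proportional to $\Sigma_c(Q_i)$. Theorem~\ref{thm:tree} gives
\begin{equation}\label{eq:balance}
\sum_c\pi(\bz,(c,\ba_{-i}))\,Q_i[c,a_i]=\pi(\bz,\ba).
\end{equation}
Substituting in \eqref{eq:R}, we get $\cR_i\pi=(1-\theta\rho)\pi$, where $\rho=\sum_bQ_i[a_i,b](\bu[b]-\bu[a_i])$.

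Moving in the direction $\bv_i(\ba)$ changes only row $a_i$ of $z_i$, and $\Sigma_{a_i}(Q_i)$ does not depend on that row. The only factor of $\pi(\bz,\ba)$ that changes is thus $W_i[a_i]^{-k}$. Its logarithmic derivative in this direction is $-k\rho$. Hence $\langle\nabla_{\bz}\pi,\bv_i\rangle=-k\rho\,\pi$.
\end{proof}

\begin{lemma}[Near Invariance]\label{lem:inv}
With the parameters \eqref{eq:param}, in every game, $\cF\cR\pi\le(1+1/T)\,\pi$ pointwise.
\end{lemma}

\begin{proof}
Fix $(\bz,\ba)$. Let $\kappa=\theta/(nk)=\eta N$ and $\varphi(x)=\pi(\bz-\kappa x\bv(\ba),\ba)$. Averaging Lemma~\ref{lem:rev} over $i$ gives $\cR\pi=\pi+\kappa\langle\nabla_{\bz}\pi,\bv\rangle$. With $X=K/N$, this yields
\begin{equation}\label{eq:FR}
(\cF\cR\pi)(\bz,\ba)=\E[\varphi(X)-\varphi'(X)].
\end{equation}
For an exponential $X$, the right side would equal $\varphi(0)=\pi(\bz,\ba)$. We bound the error by approximating $\varphi$ with a polynomial.

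For real $x$, let $q_i$ be row $a_i$ of $Q_i$ at the point $\bz-\kappa x\bv(\ba)$. Let $g_i[b]=u_i(b,\ba_{-i})-u_i(\ba)\in[-1,1]$. As in the previous proof, only the factors $W_i[a_i]^{-k}$ vary along the line, so
\begin{equation}\label{eq:phi}
\varphi(x+w)=\varphi(x)\prod_{i=1}^n\Bigl(\sum_bq_i[b]\,e^{-\kappa wg_i[b]}\Bigr)^{-k}.
\end{equation}
For real $w$, each sum is at least $e^{-\kappa|w|}$. Hence $\varphi(x)\le e^{\theta x}\varphi(0)$ for $x\ge0$. For complex $w$ with $|w|\le8k$, we have $\kappa|w|\le1/8$, so each sum has modulus at least $2-e^{\kappa|w|}\ge e^{-2\kappa|w|}$. The right side of \eqref{eq:phi} is therefore analytic on this disc, with modulus at most $e^{16\theta k}\varphi(x)=e^{k/2}\varphi(x)$. Cauchy's estimate gives, for $x\ge0$,
\[
|\varphi^{(k)}(x)|\le\frac{k!\,e^{k/2}}{(8k)^k}\,\varphi(x)\le4^{-k}e^{\theta x}\varphi(0).
\]
Let $P$ be the Taylor polynomial of $\varphi$ at $0$ of degree $k-1$. For $x\ge0$, Taylor's theorem gives
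\[
|\varphi(x)-P(x)|+|\varphi'(x)-P'(x)|\le4^{-k}e^{\theta x}\varphi(0)\Bigl(\frac{x^k}{k!}+\frac{x^{k-1}}{(k-1)!}\Bigr)\le2^{-k}e^{(\theta+1/2)x}\varphi(0).
\]
By Lemma~\ref{lem:time}, $\E[P(X)-P'(X)]=\varphi(0)$ and $\E e^{(\theta+1/2)X}\le5$. So \eqref{eq:FR} is at most $(1+5\cdot2^{-k})\varphi(0)\le(1+1/T)\varphi(0)$.
\end{proof}

\begin{theorem}[Polylogarithmic Swap Regret]\label{thm:main}
Let $T\ge2$ and $\delta\in(0,1)$. Suppose that all players follow \alg\ with the parameters \eqref{eq:param}. Then in every game, with probability at least $1-\delta$,
\[
\max_{t\le T}\ \sum_{i=1}^n\swap_i^t\ \le\ B(T,\delta):=136\,nk\Bigl(4nm^2k+\log\frac1\delta\Bigr).
\]
On this event the same bound holds for each player separately.
\end{theorem}

\begin{proof}
After round $1$, the profile is $(1,\dots,1)$ and $\bz$ is uniform on a unit cube inside $[-1,2]^d$. On $[-1,2]^d$ we have $W_i[c]\le e^3m$ and $Q_i[c,b]\ge1/(e^3m)$. By \eqref{eq:tree}, on this set $\pi\ge1/C_0$, where $C_0=(e^3m)^{(k+1)nm}$. Hence $p_0\le C_0\pi$ everywhere. Lemma~\ref{lem:inv} and \eqref{eq:tree} now give
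\begin{equation}\label{eq:density}
p_s\le(1+1/T)^sC_0\,\pi\le eC_0\,e^{-k\Psi}\qquad(0\le s<T).
\end{equation}

A block that ends by round $T$ has index $s<T$. At its end, $\bz$ lies in the box $[-\eta T,1+\eta T]^d$, whose volume is at most $T^d$. Let $L=\log(2eC_0m^nT^{d+1}/\delta)$. Integrate \eqref{eq:density} over the part of this box where $k\Psi\ge L$, and sum over $\ba$ and $s$. This shows that, except with probability
\[
T\cdot m^n\cdot T^d\cdot eC_0e^{-L}=\delta/2,
\]
we have $k\Psi<L$ at the end of every such block.

Put $\Lambda=4nm^2k+\log(1/\delta)$. Using $k\ge5$, $3+\log m\le2m$, $d+1\le nm^2$, and $\log T\le0.7k$, we get
\[
\log C_0\le2.4\,nm^2k,\qquad(d+1)\log T\le0.7\,nm^2k,\qquad\log(2em^n)\le0.2\,nm^2k.
\]
So $L\le\Lambda$. By \eqref{eq:psi}, the total swap regret at the end of each such block is at most $\Lambda/(k\eta)=128nk\Lambda$.

It remains to treat the rounds inside a block. Lemma~\ref{lem:time} and Markov's inequality give $\Prob(K_s>Nx)\le4e^{-x/2}$. Except with probability $\delta/2$, therefore, each of $K_1,\dots,K_T$ is at most $2N\log(8T/\delta)\le8k\Lambda$. Within a block the total swap regret then grows by at most $8nk\Lambda$. Adding the two bounds proves the first claim, and the second follows from nonnegativity.
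\end{proof}

The remaining statements of this section are proved in Appendix~\ref{app:cor}. The first uses standard restarting and switching arguments.

\begin{corollary}[Unknown Horizon and Adversarial Robustness]\label{cor:robust}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that the players restart \alg\ with horizons $2^{2^j}$, for $j=0,1,\dots$. With probability at least $1-\delta$, we have $\sum_i\swap_i^t=O(B(t,\delta))$ for all $t\ge2$ simultaneously.
\item[(ii)] Given $T$ and $\delta$, there is a modification of \alg\ that keeps the guarantee of Theorem~\ref{thm:main} in self-play. Against any adaptive adversary, with probability at least $1-\delta$, its swap regret is at most $B(T,\delta)+O\bigl(\sqrt{T(m\log m+\log(1/\delta))}\bigr)$.
\end{enumerate}
\end{corollary}

The dynamics use little memory, so the timetable can be generated from a short seed. One player can then announce the seed through its actions.

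\begin{corollary}[Private Randomness]\label{cor:private}
The guarantee of Theorem~\ref{thm:main} can be attained, up to a constant factor, with $O(B(T,\delta)/n)$ common random bits. It can be attained with no common randomness in either of the following cases.
\begin{enumerate}
\item[(i)] All players observe the actions of player $1$.
\item[(ii)] At the profile $(1,\dots,1)$, a switch of player $1$ to action $2$ changes the utility vector of every other player. This holds for all games outside a set of Lebesgue measure zero.
\end{enumerate}
\end{corollary}

With neither common randomness nor signaling, Lemma~\ref{lem:rev} still gives an improvement on $\sqrt T$ in every game.

\begin{proposition}[Deterministic Timetable]\label{prop:det}
Modify \alg\ as follows. Let $\theta=1$ and $\eta=1/(n^3mT^{1/3})$. After each round, the next player in the periodic order $1,2,\dots,n,n,\dots,2,1$ performs a $\mathrm{Poisson}(n\eta)$ number of revisions. Then in every game, with probability at least $1-\delta$,
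\[
\max_{t\le T}\ \sum_i\swap_i^t=O\bigl(n^3m\,T^{1/3}(nm^2\log T+\log(1/\delta))\bigr).
\]
\end{proposition}

\section{Bandit Feedback}\label{sec:bandit}

\alg\ needs utility vectors only at pure profiles. Players with bandit feedback can measure these exactly, by taking turns to try their actions. This gives the following corollary, also proved in Appendix~\ref{app:cor}.

\begin{corollary}[Fast Convergence under Bandit Feedback]\label{cor:bandit}
For every $T\ge2$ there are uncoupled dynamics with bandit feedback and a random timetable, together with weights on the $T$ rounds that depend only on the timetable, with the following property. In every game, with probability at least $1-\delta$, the weighted distribution of play is an $\epsilon$-approximate correlated equilibrium for
\[
\epsilon=O\Bigl(\frac{n^2m\,(nm^2\log T+\log(1/\delta))}{T}\Bigr).
\]
\end{corollary}

Rounds spent trying other actions get weight zero, so the corollary does not bound regret. The next theorem shows that the rate is nearly optimal and that polylogarithmic regret is impossible under bandit feedback. A \emph{procedure} is any randomized rule, possibly centralized, that chooses pure profiles adaptively. The proof is in Appendix~\ref{app:lower}.

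\begin{theorem}[Lower Bounds]\label{thm:lower}
There is a constant $c>0$ such that the following hold for all sufficiently large $T$. In both parts the game has $O(\log T)$ players with two actions each.
\begin{enumerate}
\item[(i)] For every procedure that plays $T$ profiles and sees the realized feedback of all players, there is a game in which, with probability at least $4/5$, no distribution on the played profiles is a $c/(T\log^6T)$-approximate correlated equilibrium.
\item[(ii)] For every procedure that plays $T$ profiles and sees only the bandit feedback of all players, there is a game in which $\E\max_i\swap_i^T\ge c\,T^{1/3}/\log^2T$.
\end{enumerate}
\end{theorem}

In the model of Hart and Nisan \cite{HN18}, the cost of an algorithm is its number of queries plus the support size of its output. Corollary~\ref{cor:bandit} finds an $\epsilon$-approximate correlated equilibrium with constant probability at cost $O(n^3m^3\epsilon^{-1}\log(nm/\epsilon))$. Part (i), applied after also querying the support, shows that cost $\Omega(\epsilon^{-1}/\log^6(1/\epsilon))$ is necessary already with $O(\log(1/\epsilon))$ players.

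\section{Discussion}

We have shown that fast learning in general games does not require expected utilities. Pure actions do fluctuate, but a player who reacts to the current profile correlates its action with those of the others. Lemma~\ref{lem:rev} identifies a reaction that offsets the fluctuations in every game. As in \cite{AFK22}, we assume that a pure profile determines the utilities. If the utilities carry independent noise, regret of order $\sqrt T$ is unavoidable even for one player \cite{CL06}.

Three questions remain open. First, we do not know whether polylogarithmic regret is possible in \emph{all} games when actions are unobserved and there is no common randomness. Second, our bound is larger than the best bounds under expected feedback. One factor of $\log T$ comes from the volume of the box and the other from the timetable, and perhaps both can be removed. Third, the optimal regret under bandit feedback lies between $T^{1/3}$ and $T^{1/2}$, and we have not determined its exponent.

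\begin{thebibliography}{SALS15}\small

\bibitem[ADF+22]{ADF22} I. Anagnostides, C. Daskalakis, G. Farina, M. Fishelson, N. Golowich, and T. Sandholm. Near-optimal no-regret learning for correlated equilibria in multi-player general-sum games. \emph{STOC}, 2022.

\bibitem[AFK+22]{AFK22} I. Anagnostides, G. Farina, C. Kroer, C.-W. Lee, H. Luo, and T. Sandholm. Uncoupled learning dynamics with $O(\log T)$ swap regret in multiplayer games. \emph{NeurIPS}, 2022.

\bibitem[ALM26]{ALM26} O. Abbadi, R. Laraki, and P. Mertikopoulos. Constant regret in general games via higher-order optimism. arXiv:2609.04113, 2026.

\bibitem[ALS21]{ALS21} R. Alweiss, Y. P. Liu, and M. Sawhney. Discrepancy minimization via a self-balancing walk. \emph{STOC}, 2021.

\bibitem[AT89]{AT89} V. Anantharam and P. Tsoucas. A proof of the Markov chain tree theorem. \emph{Statistics \& Probability Letters}, 1989.

\bibitem[Aum74]{Aum74} R. Aumann. Subjectivity and correlation in randomized strategies. \emph{Journal of Mathematical Economics}, 1974.

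\bibitem[BFR19]{BFR19} J. Bierkens, P. Fearnhead, and G. Roberts. The Zig-Zag process and super-efficient sampling for Bayesian analysis of big data. \emph{Annals of Statistics}, 2019.

\bibitem[BLL+19]{BLL19} S. Bubeck, Y. Li, H. Luo, and C.-Y. Wei. Improved path-length regret bounds for bandits. \emph{COLT}, 2019.

\bibitem[Blu93]{Blu93} L. Blume. The statistical mechanics of strategic interaction. \emph{Games and Economic Behavior}, 1993.

\bibitem[BM07]{BM07} A. Blum and Y. Mansour. From external to internal regret. \emph{JMLR}, 2007.

\bibitem[ChP20]{ChP20} Y. K. Cheung and G. Piliouras. Chaos, extremism and optimism: Volume analysis of learning in games. \emph{NeurIPS}, 2020.

\bibitem[CL06]{CL06} N. Cesa-Bianchi and G. Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

\bibitem[CP20]{CP20} X. Chen and B. Peng. Hedging in games: Faster convergence of external and swap regrets. \emph{NeurIPS}, 2020.

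\bibitem[DDK11]{DDK11} C. Daskalakis, A. Deckelbaum, and A. Kim. Near-optimal no-regret algorithms for zero-sum games. \emph{SODA}, 2011.

\bibitem[DFG21]{DFG21} C. Daskalakis, M. Fishelson, and N. Golowich. Near-optimal no-regret learning in general games. \emph{NeurIPS}, 2021.

\bibitem[FLL+16]{FLL16} D. J. Foster, Z. Li, T. Lykouris, K. Sridharan, and \'E. Tardos. Learning in games: Robustness of fast convergence. \emph{NeurIPS}, 2016.

\bibitem[FV97]{FV97} D. P. Foster and R. Vohra. Calibrated learning and correlated equilibrium. \emph{Games and Economic Behavior}, 1997.

\bibitem[HL26]{HL26} J. Ha and H. Luo. Cautiously adaptive Optimistic Hedge in general-sum games: Constant regret and (doubly) exponential improvement. arXiv:2611.41020, 2026.

\bibitem[HM10]{HM10} S. Hart and Y. Mansour. How long to equilibrium? The communication complexity of uncoupled equilibrium procedures. \emph{Games and Economic Behavior}, 2010.

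\bibitem[HMC00]{HMC00} S. Hart and A. Mas-Colell. A simple adaptive procedure leading to correlated equilibrium. \emph{Econometrica}, 2000.

\bibitem[HN18]{HN18} S. Hart and N. Nisan. The query complexity of correlated equilibria. \emph{Games and Economic Behavior}, 2018.

\bibitem[ILT+25]{ILT25} S. Ito, H. Luo, T. Tsuchiya, and Y. Wu. Instance-dependent regret bounds for learning two-player zero-sum games with bandit feedback. \emph{COLT}, 2025.

\bibitem[Kel79]{Kel79} F. P. Kelly. \emph{Reversibility and Stochastic Networks}. Wiley, 1979.

\bibitem[KV05]{KV05} A. Kalai and S. Vempala. Efficient algorithms for online decision problems. \emph{JCSS}, 2005.

\bibitem[LFO26]{LFO26} M. Liu, G. Farina, and A. Ozdaglar. Constant individual regret in general games. arXiv:2608.31166, 2026.

\bibitem[LV04]{LV04} T. Lyons and N. Victoir. Cubature on Wiener space. \emph{Proceedings of the Royal Society A}, 2004.

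\bibitem[Mai26]{Mai26} Mai. Constant swap regret in general-sum games via two-scale higher-order optimism. Preprint, 2026.

\bibitem[MKK14]{MKK14} M. Michel, S. Kapfer, and W. Krauth. Generalized event-chain Monte Carlo: Constructing rejection-free global-balance algorithms from infinitesimal steps. \emph{Journal of Chemical Physics}, 2014.

\bibitem[MPP18]{MPP18} P. Mertikopoulos, C. Papadimitriou, and G. Piliouras. Cycles in adversarial regularized learning. \emph{SODA}, 2018.

\bibitem[Nis92]{Nis92} N. Nisan. Pseudorandom generators for space-bounded computation. \emph{Combinatorica}, 1992.

\bibitem[RS13]{RS13} A. Rakhlin and K. Sridharan. Optimization, learning, and games with predictable sequences. \emph{NeurIPS}, 2013.

\bibitem[SALS15]{SALS15} V. Syrgkanis, A. Agarwal, H. Luo, and R. Schapire. Fast convergence of regularized learning in games. \emph{NeurIPS}, 2015.

\bibitem[SP26]{SP26} A. Soleymani and G. Piliouras. Multiplicative optimism for constant regret in games. arXiv:2609.21976, 2026.

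\bibitem[Str68]{Str68} G. Strang. On the construction and comparison of difference schemes. \emph{SIAM Journal on Numerical Analysis}, 1968.

\bibitem[Tsu26]{Tsu26} T. Tsuchiya. Sublogarithmic swap regret in multiplayer general-sum games via hybrid regularization. arXiv:2608.04149, 2026.

\bibitem[WL18]{WL18} C.-Y. Wei and H. Luo. More adaptive algorithms for adversarial bandits. \emph{COLT}, 2018.

\end{thebibliography}

\appendix

\section{Construction of the Timetable}\label{app:time}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
We correct the geometric weights $e^{-j/N}/N$ using the Taylor coefficients of a bounded analytic function. Define
\[
h(y)=\sum_{\ell\ge1}\gamma_\ell\,y^{\ell-1},\qquad\gamma_\ell=\int_0^1\frac{x(x+1)\cdots(x+\ell-1)}{\ell!}\,dx.
\]
The integrand lies between $0$ and $x$, so $0\le\gamma_\ell\le1/2$. Thus $h$ is analytic for $|y|<1$, and $|h(y)|\le1$ for $|y|\le1/2$. For $0<\zeta<1$ and $y=1-\zeta$, the binomial series gives
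\[
1+y\,h(y)=\int_0^1\zeta^{-x}\,dx=\frac{y}{-\zeta\log\zeta}.
\]
Equivalently,
\begin{equation}\label{eq:h}
\frac1{-\log\zeta}=\zeta\Bigl(\frac1{1-\zeta}+h(1-\zeta)\Bigr).
\end{equation}

Let $y_0=1-e^{-1/N}\in(0,1/N]$. For $\operatorname{Re}y>0$, put
\[
\beta(y)=\frac{y-y_0}{y+y_0},\qquad D(y)=y\bigl(1-\beta(y)^k\bigr).
\]
On this half-plane, $|\beta(y)|\le1$ and $|y|\le|y+y_0|$. Therefore
\[
|D(y)|\le k\,|y|\,|1-\beta(y)|=\frac{2ky_0|y|}{|y+y_0|}\le\frac{2k}N=\frac12.
\]
It follows that $H(\zeta)=h(D(1-\zeta))$ is analytic and bounded by $1$ on $|\zeta|<1$. It is real on the real axis. So $H(\zeta)=\sum_{j\ge0}c_j\zeta^j$ with all $c_j\in[-1,1]$, by Cauchy's estimate. Define
\[
\nu_k(j)=\frac{1+c_{j-1}}N\,e^{-j/N}\qquad(j\ge1).
\]
These numbers are nonnegative, and for $0\le\lambda<1$,
\[
\sum_{j\ge1}\nu_k(j)\,e^{\lambda j/N}\le\frac2N\sum_{j\ge1}e^{-(1-\lambda)j/N}\le\frac2{1-\lambda}.
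\]

For real $\lambda$ near $0$, set $\zeta=e^{(\lambda-1)/N}$ and $y=1-\zeta$. By \eqref{eq:h},
\[
\sum_{j\ge1}\nu_k(j)\,e^{\lambda j/N}=\frac\zeta N\Bigl(\frac1{1-\zeta}+H(\zeta)\Bigr)=\frac1{1-\lambda}+\frac\zeta N\bigl(h(D(y))-h(y)\bigr).
\]
At $\lambda=0$ we have $y=y_0$, and $D(y)-y=-y\beta(y)^k$ vanishes there to order $k$. The left side therefore has the same derivatives as $1/(1-\lambda)$ at $\lambda=0$, of orders $0,\dots,k-1$. Order $0$ shows that $\nu_k$ is a probability distribution, and order $\ell$ shows that $\E X^\ell=\ell!$. Finally, $\E[X^\ell-\ell X^{\ell-1}]=0$ for $1\le\ell<k$, which gives \eqref{eq:stein} for polynomials of degree less than $k$.
\end{proof}

\section{Omitted Proofs from Sections~\ref{sec:main} and~\ref{sec:bandit}}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:robust}]
(i) Apply Theorem~\ref{thm:main} to epoch $j$, in which $k=2^j+4$, with failure probability $2^{-j-1}\delta$. If round $t\ge2$ lies in epoch $J$, then $2^J\le2\log_2t$. By subadditivity, the total swap regret at time $t$ is at most
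\[
\sum_{j\le J}O\bigl(n2^j(nm^22^j+\log(1/\delta))\bigr)=O(B(t,\delta)).
\]

(ii) A player can compute its own swap regret. If this ever exceeds $B(T,\delta)$, the player switches permanently to the algorithm of Blum and Mansour \cite{BM07} and samples its action afresh in each round. In self-play, nobody switches on the event of Theorem~\ref{thm:main}. Against an adversary, the regret before the switch is at most $B(T,\delta)+1$. After the switch, the mixed strategies have swap regret $O(\sqrt{mT\log m})$ for every sequence of utilities \cite{BM07}. For each fixed swap function, the realized regret minus the regret of the mixed strategies is a martingale with bounded increments. Azuma's inequality and a union bound over at most $m^m$ swap functions finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:private}]
We use Nisan's generator \cite{Nis92}. For all $L,W\ge2$ and $\delta\in(0,1)$, it maps a seed of $O(\log L\cdot\log(LW/\delta))$ bits to $L$ bits, with the following guarantee. Consider any automaton with $W$ states, and possibly time-dependent transitions, that reads $L$ bits in order. Its acceptance probability on the output for a uniform seed is within $\delta$ of its acceptance probability on uniform bits.

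We may assume that $T\ge\max\{n,\log(1/\delta)\}$, since otherwise $B(T,\delta)\ge nT$. Let the players round all observed utilities down to multiples of $1/T$. This changes each swap regret by at most $1$, and Theorem~\ref{thm:main} applies to the rounded game. The first $T$ rounds depend on the timetable only through the pairs $(\min\{K_s,T\},I_s)$ for $s<T$. Each pair takes at most $nT$ values, so it can be sampled from $\lceil\log_2(nT^2/\delta)\rceil$ bits with error at most $\delta/T$ in total variation. The total number $L$ of bits satisfies $\log L=O(\log T)$.

Fix all private randomness, namely the initial tables and the variables used for the revision after each block. An automaton can then read the $L$ bits and decide whether the bound of Theorem~\ref{thm:main} is violated. It stores the round number, the profile, the bits of the current pair, a violation flag, and the matrices $R_i^t$. The entries of these matrices are multiples of $1/T$ in $[-T,T]$. Hence $\log W=O(nm^2\log T+\log(1/\delta))$, and the seed has length $\ell=O(B(T,\delta)/n)$. Averaging over the private randomness, the failure probability with the generated timetable is at most $3\delta$. Replacing $\delta$ by $\delta/3$ proves the first claim.

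In cases (i) and (ii), player $1$ draws the seed privately. It plays action $1$ once, and then spells out the seed with actions $1$ and $2$. Meanwhile the others play action $1$ and read the seed from what they observe. These $\ell+1$ initial rounds add at most $n(\ell+1)=O(B(T,\delta))$ to the total swap regret.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
The timetable is a symmetric splitting in the sense of Strang \cite{Str68}. Take $k=1$ in \eqref{eq:pi}. On functions that are smooth in $\bz$, define $Vf=-\langle\nabla_{\bz}f,\bv\rangle$ and $J_if=\cR_if-f$. Write $(e^{xV}f)(\bz,\ba)=f(\bz-x\bv(\ba),\ba)$. A round acts on densities as $e^{\eta V}$, and a turn of player $i$ acts as $e^{n\eta J_i}$. With $A=V+\sum_iJ_i$, Lemma~\ref{lem:rev} says that $A\pi=0$.

Inspect the state halfway through the table updates of rounds $1,2n+1,4n+1,\dots$. From one inspection to the next, the density is transformed by
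\[
G(\eta)=e^{\eta V/2}\,e^{n\eta J_1}\,e^{\eta V}\cdots e^{n\eta J_n}\,e^{\eta V}\,e^{n\eta J_n}\cdots e^{\eta V}\,e^{n\eta J_1}\,e^{\eta V/2}.
\]
The exponents sum to $2n\eta A$, and the product is a palindrome. Hence $G'(0)=2nA$ and $G''(0)=(2nA)^2$. Both annihilate $\pi$.

To bound the third derivative, for $j\le3$ let $\|f\|_j$ be the supremum of $|\partial_{w_1}\cdots\partial_{w_\ell}f|/\pi$ over all states, all $0\le\ell\le j$, and all directions $w_1,\dots,w_\ell\in[-1,1]^d$. Every such derivative of $Q_i[c,b]$ is $O(Q_i[c,b])$. Since $1/W_i[c]=Q_i[c,c]$, the function $\pi$ is a sum of products of at most $2nm$ entries of the matrices $Q_i$. So $\|\pi\|_3=O((nm)^3)$. We also have
\[
\|J_if\|_j=O(\|f\|_j),\qquad\|e^{xV}f\|_j\le e^{n|x|}\|f\|_j,\qquad\|Vf\|_{j-1}\le\|f\|_j.
\]
The first bound follows from \eqref{eq:R}, the product rule, and \eqref{eq:balance}. The second holds because $\pi(\bz-x\bv(\ba),\ba)\le e^{n|x|}\pi(\bz,\ba)$. The third holds because $\bv(\ba)\in[-1,1]^d$.

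Each derivative of $G$ inserts one operator $V$ or $J_i$ into the product, with coefficients that sum to $O(n^2)$. For $0\le x\le n^{-2}$, the exponential factors together increase these norms by a factor $O(1)$. Thus $\|G'''(x)\pi\|_0=O((n^3m)^3)$. Taylor's theorem gives
\[
G(\eta)\pi\le\bigl(1+O((n^3m\eta)^3)\bigr)\pi=(1+O(1/T))\,\pi.
\]

At the first inspection the density is at most $(e^3m)^{2nm}\pi$, as in Theorem~\ref{thm:main}. At every inspection up to round $T$, it is therefore $O((e^3m)^{2nm}e^{-\Psi})$. Integrating over the same box as before shows that, with probability at least $1-\delta$, we have $\Psi=O(nm^2\log T+\log(1/\delta))$ at all these inspections. Between inspections, $\Psi$ changes by at most $2n^2\eta\le1$. The claim follows from \eqref{eq:psi}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bandit}]
Let $S=\lfloor T/(nm)\rfloor$. We may assume that $S\ge16$ and $e^{-(S-1)/16}\le\delta/2$, since otherwise the claimed $\epsilon$ is at least $1$ for a suitable constant. The players simulate blocks $0,\dots,S-1$ of \alg\ with horizon $S^2$. For this horizon, $k\le S$ and $k=O(\log T)$.

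A block with profile $\ba$ is simulated in $nm$ real rounds. For $i=1,\dots,n$ in turn, player $i$ spends $m$ rounds trying all its actions while the others play $\ba_{-i}$. Each player thereby learns $u_i(\cdot,\ba_{-i})$, which is all it needs to simulate the block and the revision that follows. The profile $\ba$ itself is among those played.

Let $t^*=\min\{S^2,K_0+\dots+K_{S-1}\}$. The empirical distribution of the first $t^*$ simulated rounds is a weighted average of the block profiles, with weights determined by the timetable. To attach these weights to fixed real rounds, let player $1$ try its current action first. Then $\ba$ is played in the first real round of its block.

The variables $X_s=K_s/N$, for $s\ge1$, have mean $1$ and second moment $2$. So $\E e^{-X_s/4}\le1-\frac14+\frac1{16}\le e^{-3/16}$, and
\[
\Prob\Bigl(\sum_{s=1}^{S-1}X_s\le\frac{S-1}2\Bigr)\le e^{-(S-1)/16}\le\frac\delta2.
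\]
Outside this event, $t^*\ge kS$. By Theorem~\ref{thm:main} and Observation~\ref{obs:swap}, with probability at least $1-\delta$ the approximation error is at most $B(S^2,\delta/2)/(kS)$. This is the claimed bound.
\end{proof}

\section{Proof of the Lower Bounds}\label{app:lower}

For $\ba\in\{0,1\}^r$, let $\ba^{\oplus i}$ be $\ba$ with coordinate $i$ flipped. We first construct a game in which the players gain in total from flipping their actions at every profile except one, and that profile is hard to find.

\begin{lemma}[Hidden Sink]\label{lem:sink}
Let $q\ge1$ and $2^r\ge110(r+1)q$. There is a random $r$-player game with two actions per player that has the following property. For every procedure that queries at most $q$ profiles and learns all utility vectors at those profiles, with probability at least $4/5$, every queried profile $\ba$ satisfies
\begin{equation}\label{eq:gain}
\sum_{i=1}^r\bigl(u_i(\ba^{\oplus i})-u_i(\ba)\bigr)=\frac{2^{-r}}{15r^4}.
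\end{equation}
\end{lemma}

\begin{proof}
\emph{The game.} A \emph{flow} is an antisymmetric function on the directed edges of the cube $\{0,1\}^r$. Let $P_{v,w}$ denote both the path from $v$ to $w$ that corrects coordinates in increasing order and the unit flow along this path. Let $F_v=2^{-r}\sum_xP_{x,v}$. This flow is bounded by $1$ on every edge, and it has net outflow $2^{-r}$ at each vertex other than $v$.

For each two-dimensional face $\square$ of the cube, fix a unit circulation $C_\square$ around it. Draw a uniform vertex $o$, called the \emph{sink}. Draw independent variables $\xi_\square$ with density proportional to $e^{-|\xi|/(5r^2)}$. Set
\[
f=F_o+\sum_\square\xi_\square C_\square,\qquad u_i(\ba)=\frac12-\frac{f(\ba,\ba^{\oplus i})}{30r^4},
\]
with utilities clipped to $[0,1]$. Except with probability $r^22^re^{-3r}\le1/10$, all $|\xi_\square|$ are at most $15r^3$. Each edge lies in $r-1$ faces, so in that case $|f|\le15r^4$ and no clipping occurs. The left side of \eqref{eq:gain} is then the net outflow of $f$ at $\ba$, divided by $15r^4$. So \eqref{eq:gain} holds for all $\ba\ne o$. It remains to show that $o$ is queried with probability at most $1/10$.

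\emph{Moving the sink.} The flow of a closed walk of length $\ell$ is a sum of at most $\ell^2/2$ flows $\pm C_\square$. To see this, sort the sequence of flipped coordinates by adjacent transpositions. Each transposition changes the flow by one $\pm C_\square$, and the sorted walk has zero flow. Now
\[
F_v+P_{v,w}-F_w=2^{-r}\sum_x(P_{x,v}+P_{v,w}-P_{x,w})
\]
is an average of flows of closed walks of length at most $3r$. It therefore equals $\sum_\square\lambda_\square C_\square$ with $\sum_\square|\lambda_\square|\le5r^2$. Shifting $\xi$ by $\lambda$ changes its density by a factor of at most $e$. Hence, for every measurable set $E$ of flows,
\begin{equation}\label{eq:shift}
\Prob(f+P_{v,w}\in E\mid o=v)\le e\,\Prob(f\in E\mid o=w).
\end{equation}

\emph{Finding the sink.} We may assume that the procedure is deterministic, makes exactly $q$ queries, and learns $f$ on all edges at each queried vertex. Let $S_t$ be the set of the first $t$ queries. Let $U_t$ be the set of vertices $v$ such that $P_{v,w}$ meets $S_t$ for more than half of all $w$. The sets $U_t$ increase with $t$, with $U_0=\emptyset$ and $S_t\subseteq U_t$. A vertex lies on at most $(r+1)2^r$ of the paths $P_{v,w}$, so $|U_q|\le2(r+1)q$.

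For $v\in U_q$, let $\tau(v)$ be the first $t$ with $v\in U_t$. Let $E_{v,w}$ be the set of flows for which $v\in U_q$ and $P_{v,w}$ avoids $S_{\tau(v)-1}$. Whenever $v\in U_q$, we have $f\in E_{v,w}$ for at least half of all $w$.

Suppose that $f\in E_{v,w}$. Adding $P_{v,w}$ to $f$ changes none of the first $\tau(v)-1$ answers, and hence none of the first $\tau(v)$ queries. So $f+P_{v,w}\in E_{v,w}$ as well. By \eqref{eq:shift},
\begin{align*}
\Prob(v\in U_q\mid o=v)&\le2\cdot2^{-r}\sum_w\Prob(f\in E_{v,w}\mid o=v)\\
&\le2e\cdot2^{-r}\sum_w\Prob(f\in E_{v,w}\mid o=w)\ \le\ 2e\,\Prob(v\in U_q).
\end{align*}
Averaging over $v$ gives
\[
\Prob(o\in S_q)\le\Prob(o\in U_q)\le2e\,2^{-r}\,\E|U_q|\le\frac{4e(r+1)q}{2^r}\le\frac1{10}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By averaging, it suffices to exhibit a random game that is hard for every deterministic procedure. For $q\ge2$, let $r$ be the least integer allowed in Lemma~\ref{lem:sink}. Then $r=O(\log q)$ and $2^r=O(q\log q)$. Under any distribution on profiles that satisfy \eqref{eq:gain}, some player gains at least
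\begin{equation}\label{eq:gap}
\frac{2^{-r}}{15r^5}=\Omega\Bigl(\frac1{q\log^6q}\Bigr)
\end{equation}
by always flipping its action. Taking $q=T$ proves (i).

For (ii), take $q=\lfloor T^{2/3}/\log^4T\rfloor$. The game of Lemma~\ref{lem:sink} penalizes a procedure that visits few profiles. We add players who penalize a procedure that visits many.

\emph{The game.} Add $p=16\lceil\log_2T\rceil$ pairs of players with actions $\pm1$. They do not affect the utilities of the first $r$ players. A \emph{cell} of pair $j$ is a set of four profiles obtained by fixing the actions of all players outside that pair. For every pair and every one of its cells, draw independent uniform signs $\sigma$ and $\alpha$. When the pair plays $(x,y)$ in this cell, its two members receive
\[
\frac12+\frac{\sigma xy+\alpha}4\qquad\text{and}\qquad\frac12-\frac{\sigma xy+\alpha}4.
\]
Let $Y_j$ be the sum of $\sigma xy$ for pair $j$ over the $T$ rounds. By always flipping, the two members would gain $-Y_j/2$ and $Y_j/2$, respectively. So one of them has swap regret at least $|Y_j|/2$. Let $\mathcal V$ be the set of distinct profiles played.

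\emph{Few profiles.} Suppose that $\Prob(|\mathcal V|\le q)\ge1/2$. By simulating the added pairs, and stopping before the $(q+1)$-st distinct profile, we obtain a procedure to which Lemma~\ref{lem:sink} applies. Thus, with probability at least $3/10$, all $T$ rounds satisfy \eqref{eq:gain}. By \eqref{eq:gap}, some player then has swap regret $\Omega(T/(q\log^6q))=\Omega(T^{1/3}/\log^2T)$.

\emph{Many profiles.} Suppose instead that $\Prob(|\mathcal V|>q)>1/2$. Call $(\ba,j)\in\mathcal V\times[p]$ \emph{crowded} if the cell of pair $j$ that contains $\ba$ contains another profile of $\mathcal V$. For a fixed set $\mathcal V$, let $\ba$ be uniform on $\mathcal V$. The entropy in bits of the actions of pair $j$, given all other actions, is at least the probability that $(\ba,j)$ is crowded. By the chain rule, these conditional entropies sum to at most $\log_2|\mathcal V|\le p/16$. So at most $p|\mathcal V|/16$ elements of $\mathcal V\times[p]$ are crowded. Consequently, at least $15p|\mathcal V|/16$ cells are visited, and at most $p|\mathcal V|/16$ cells contain two or more profiles of $\mathcal V$.

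Call a visited cell \emph{blind} if both members of its pair received $1/2$ on the first visit. In order of first visit, cells are blind according to independent fair coins. The first round already visits $p$ cells. By Hoeffding's inequality, at least a quarter of the visited cells are blind, except with probability $\sum_{\ell\ge p}e^{-\ell/8}\le1/10$.

Call a cell \emph{hidden} if it is blind and contains exactly one profile of $\mathcal V$. With probability at least $2/5$, we have $|\mathcal V|>q$ and the number of hidden cells is at least
\[
\Bigl(\frac{15}{64}-\frac1{16}\Bigr)p|\mathcal V|\ge\frac{pq}6.
\]
In that case some pair $j$ has at least $q/6$ hidden cells.

Condition on any transcript of profiles and observed utilities for which this happens. The transcript constrains the signs of each cell separately, so the cells remain independent. In a hidden cell the only constraint is $\alpha=-\sigma xy$, so $\sigma$ remains uniform. Its coefficient in $Y_j$ is a nonzero integer, namely $xy$ times the number of visits. Khintchine's inequality now shows that the conditional expectation of $|Y_j|$ is $\Omega(\sqrt q)=\Omega(T^{1/3}/\log^2T)$. This proves (ii).
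\end{proof}

\end{document}
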